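# A short proof of the compactness theorem for $n$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $\Omega\subset\mathbf R^n$, $n\ge 2$, be a bounded smooth domain and let $N\subset\mathbf R^L$ be a closed smooth submanifold. We give an elementary proof that the weak limit of a Palais-Smale sequence for the $n$-energy on $W^{1,n}(\Omega,N)$ is an $n$-harmonic map. The theorem is due to C. Y. Wang for $n\ge3$ and to F. Bethuel for $n=2$. In place of Coulomb frames and Hardy space estimates, we use one linear ordinary differential equation in the mollification parameter and the maximal function.*

## §1 Introduction

Throughout, $\Omega\subset\mathbf R^n$ is a bounded smooth domain, $n\ge2$, and $N\subset\mathbf R^L$ is a compact smooth submanifold without boundary. For $2\le p\le n$, let $W^{1,p}(\Omega,N)$ consist of the maps in $W^{1,p}(\Omega,\mathbf R^L)$ that take values in $N$ almost everywhere, and let
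$$E_p(u)=\int_\Omega|\nabla u|^p\,dx .$$
The critical points of $E_p$ in this class are called $p$-harmonic maps. They are the distributional solutions of
$$-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=|\nabla u|^{p-2}A(u)(\nabla u,\nabla u).\tag{1.1}$$
Here $A$ is the second fundamental form of $N$. If $P(y)$ denotes the orthogonal projection of $\mathbf R^L$ onto $T_yN$, then $A(y)(\xi,\zeta)=-(\partial_\xi P(y))\zeta$ for $\xi,\zeta\in T_yN$.

An energy bound controls the right side of (1.1) only in $L^1$, which leads to the following problem.

**Question A.** *Is the set of $p$-harmonic maps closed under weak convergence of sequences in $W^{1,p}(\Omega,N)$?*

The answer is yes for sequences of minimizers (Schoen-Uhlenbeck [SU], Hardt-Lin [HL], Luckhaus [Lu]). It is also yes when $N$ is a sphere or a homogeneous space, where symmetry puts (1.1) in divergence form (Chen [C], Shatah [Sh], Toro-Wang [TW]). We consider arbitrary targets and $p=n$. For $n\ge3$ the regularity of $n$-harmonic maps into such targets is a long-standing problem, so it cannot be used here; see [SS], and [MS], [Sc] for discontinuous solutions of closely related systems. As usual, we allow a small error in the equation.

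**Definition.** *A bounded sequence $\{u_k\}\subset W^{1,n}(\Omega,N)$ is a Palais-Smale sequence for $E_n$ if*
$$-\operatorname{div}(|\nabla u_k|^{n-2}\nabla u_k)=|\nabla u_k|^{n-2}A(u_k)(\nabla u_k,\nabla u_k)+\Phi_k\tag{1.2}$$
*as distributions, and there are numbers $\epsilon_k\to0$ such that*
$$|\langle\Phi_k,\psi\rangle|\le\epsilon_k\big(\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^n}\big)\qquad\text{for all }\psi\in C_0^\infty(\Omega,\mathbf R^L).\tag{1.3}$$

The hypothesis in [W2] is that $\Phi_k\to0$ in the dual of $W^{1,n}$, which implies (1.3). This remains so if the dual norm is taken only over fields tangent to $N$ along $u_k$. Indeed, $n\langle\Phi_k,\psi\rangle$ is the first variation of $E_n$ at $u_k$ in the direction $P(u_k)\psi$, and $\|P(u_k)\psi\|_{W^{1,n}}\le C(\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^n})$ uniformly in $k$.

**Theorem B.** *Let $n\ge2$. If $\{u_k\}\subset W^{1,n}(\Omega,N)$ satisfies (1.2) and (1.3), and $u_k\to u$ weakly in $W^{1,n}$, then $u$ is an $n$-harmonic map.*

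Taking $\Phi_k=0$ answers Question A for $p=n$.

**Corollary C.** *Every weak $W^{1,n}$ limit of a sequence of $n$-harmonic maps from $\Omega$ to $N$ is $n$-harmonic.*

For $n=2$ the theorem is Bethuel's [B]. Other proofs in that dimension were given by Wang [W1], Freire-Müller-Struwe [FMS] and Rivière [R]. For $n\ge3$ it is the main theorem of Wang [W2], whose proof is the only one we know. It follows [FMS] and Hélein's method of moving frames [H]. It combines Uhlenbeck's Coulomb gauge theorem [U], an $L^p$ Hodge decomposition, the Hardy space estimate of [CLMS], the duality theorem of [FS], and Lions' concentration-compactness method [Li].

The proof below uses none of these tools and is the same for all $n\ge2$. We write the equation with a connection defined on all of $\mathbf R^L$. Given a test function $\phi$, we parallel transport $\phi(x)$ along the curve traced by the mollifications of $u_k$ at $x$, from a small scale $r_k$ down to nearly zero. The result is a smooth test function $\phi_k$. Its covariant derivative along $u_k$ converges *strongly* in $L^n$, up to a curvature error. That error is bounded pointwise by the maximal function of $\nabla u_k$ times the $L^n$ norm of $\nabla u_k$ on a ball of radius $r_k$. It is therefore small away from finitely many points, and these points are removable.

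Several ingredients have earlier sources.

- The skew-symmetric form of the equation is Rivière's [R]. For the formula (2.1), see also Appolloni-Sharp [AS].
- Transporting a frame along a smoothing parameter, and recovering the connection by integrating the curvature, is the idea of Tao's caloric gauge for wave maps [T2], which grew out of his microlocal gauge [T1]. This is the closest precedent for §2. Tao smooths by the harmonic map heat flow. Ordinary convolution suffices here because our curves need not stay in $N$.
- The splitting of the integral in (2.8) is Hedberg's device [He].
- Lemma 3.1 is a known truncation argument (cf. Boccardo-Murat [BM], Hardt-Lin-Mou [HLM]), which we prove in full. The removal of finitely many points at the end is as in [FMS] and [W2].

In §2 we construct the frames, and in §3 we prove Theorem B.

We write $B_r(x)$ for the open ball of radius $r$ about $x$, and a dot for the Euclidean product of vectors or matrices. We fix a nonnegative $\rho\in C_0^\infty(B_1(0))$ with integral $1$ and set $\rho_t(x)=t^{-n}\rho(x/t)$. In §2 the constants $C$ depend only on $n$ and $N$. In §3 they may also depend on $\sup_k\|\nabla u_k\|_{L^n}$.

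## §2 The construction of frames by parallel transport

Extend $P$ to a smooth, compactly supported map from $\mathbf R^L$ to the symmetric $L\times L$ matrices. For $y,\xi\in\mathbf R^L$ define
$$\omega(y,\xi)=P(y)\,\partial_\xi P(y)-\partial_\xi P(y)\,P(y).\tag{2.1}$$
This matrix is skew-symmetric, linear in $\xi$, and smooth with compact support in $y$. For a $W^{1,n}$ map $v$ with values in $\mathbf R^L$, define the covariant derivative of an $\mathbf R^L$-valued function $\psi$ by
$$D^v\psi=\nabla\psi+\omega(v,\nabla v)\psi,\qquad\text{that is,}\qquad D_i^v\psi=\partial_i\psi+\omega(v,\partial_iv)\psi .$$
By dominated convergence, for any compact $K\subset\Omega$,
$$v_j\to v\ \text{ and }\ \nabla v_j\to\nabla v\ \text{ in }L^n(K)\quad\Longrightarrow\quad\omega(v_j,\nabla v_j)\to\omega(v,\nabla v)\ \text{ in }L^n(K).\tag{2.2}$$

We first rewrite the equation in terms of this derivative.

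**Lemma 2.1.** *Let $u\in W^{1,n}(\Omega,N)$, $X=|\nabla u|^{n-2}\nabla u$, and $\Phi=-\operatorname{div}X-|\nabla u|^{n-2}A(u)(\nabla u,\nabla u)$. Then*
$$\langle\Phi,\psi\rangle=\int_\Omega X\cdot D^u\psi\,dx\qquad\text{for all }\psi\in C_0^\infty(\Omega,\mathbf R^L).$$

**Proof.** Let $y\in N$ and $\xi,\zeta\in T_yN$. Differentiating $P^2=P$ along $N$ gives $P(\partial_\xi P)P=0$ at $y$. Hence $\omega(y,\xi)\zeta=-(\partial_\xi P(y))\zeta=A(y)(\xi,\zeta)$. The vectors $\partial_iu$ and $X_i=|\nabla u|^{n-2}\partial_iu$ lie in $T_uN$ almost everywhere, so skew-symmetry gives
$$-A(u)(\partial_iu,X_i)\cdot\psi=X_i\cdot\omega(u,\partial_iu)\psi .$$
Sum over $i$, add $X\cdot\nabla\psi$, and integrate. ∎

The next proposition compares $D^v$ with the covariant derivative along a mollification of $v$. It has no smallness hypothesis.

**Proposition 2.2.** *Let $v\in W^{1,n}(\Omega,\mathbf R^L)$, let $\phi\in C_0^\infty(\Omega,\mathbf R^L)$ have support $K$, and let $0<r<\operatorname{dist}(K,\partial\Omega)$. Put*
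$$\bar v=\rho_r*v,\qquad\theta=\sup_{x\in K}\|\nabla v\|_{L^n(B_r(x))}.$$
*There is a smooth map $R$ from a neighborhood of $K$ to the orthogonal group $\mathbf O(L)$ such that*
$$\|R-I\|_{L^n(K)}\le Cr\|\nabla v\|_{L^n(\Omega)},\tag{2.3}$$
$$\|D^v(R\phi)-R\,D^{\bar v}\phi\|_{L^n(K)}\le C\|\phi\|_{L^\infty}\big(r+\theta\|\nabla v\|_{L^n(\Omega)}\big).\tag{2.4}$$

**Proof.** For $\operatorname{dist}(x,\partial\Omega)>r$ and $0<t\le r$, consider the smooth map
$$U(x,t)=(\rho_t*v)(x)=\int\rho(z)\,v(x-tz)\,dz .$$
Let $m(x)=\sup_{t>0}t^{-n}\int_{B_t(x)\cap\Omega}|\nabla v|$. The Hardy-Littlewood maximal theorem [St, Ch. I, Theorem 1] states that $\|m\|_{L^n}\le C\|\nabla v\|_{L^n(\Omega)}$. Differentiating under the integral sign and using Hölder's inequality, we find for $x\in K$ that
$$|\partial_tU|+|\nabla U|\le Ct^{-n}\int_{B_t(x)}|\nabla v|\le C\min\{m(x),\,\theta/t\}.\tag{2.5}$$

Set $\omega_t=\omega(U,\partial_tU)$ and $\omega_i=\omega(U,\partial_iU)$, and let $D_t=\partial_t+\omega_t$ and $D_i=\partial_i+\omega_i$. The commutator $D_tD_i-D_iD_t$ is multiplication by the curvature matrix
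$$F_i=\partial_t\omega_i-\partial_i\omega_t+\omega_t\omega_i-\omega_i\omega_t .$$
The two terms $\omega(U,\partial_t\partial_iU)$ cancel, and therefore
$$|F_i|\le C|\partial_tU|\,|\partial_iU|.\tag{2.6}$$

Let $Q(x,t)$ be the matrix solution of the linear ordinary differential equation
$$\partial_tQ+\omega_tQ=0\quad(0<t\le r),\qquad Q(x,r)=I .$$
It is smooth in $(x,t)$. Since $\omega_t$ is skew-symmetric, $\partial_t(Q^TW)=Q^TD_tW$ for every smooth $W$. Taking $W=Q$ shows that $Q$ is orthogonal. Next take $W=D_i(Q\phi)$. Since $D_t(Q\phi)=0$, we obtain
$$\partial_t\big(Q^TD_i(Q\phi)\big)=Q^TF_i\,Q\phi .\tag{2.7}$$

By (2.2) we can choose $s\in(0,r)$ so small that $w=U(\cdot,s)$ satisfies
$$\|\omega(w,\nabla w)-\omega(v,\nabla v)\|_{L^n(K)}\le r.$$
Define $R=Q(\cdot,s)$. On $K$, (2.5) gives $|R-I|\le C\int_s^r|\partial_tU|\,dt\le Crm$, and (2.3) follows.

The quantity $Q^TD_i(Q\phi)$ equals $D_i^{\bar v}\phi$ at $t=r$ and $R^TD_i^w(R\phi)$ at $t=s$. Integrating (2.7) from $s$ to $r$ and using (2.5) and (2.6), we get on $K$
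$$|D^w(R\phi)-R\,D^{\bar v}\phi|\le C|\phi|\int_0^\infty\min\{m,\theta/t\}^2\,dt=2C|\phi|\,\theta\,m .\tag{2.8}$$
The integral is evaluated by splitting it at $t=\theta/m$. Now take the $L^n$ norm. By the choice of $s$, replacing $D^w$ with $D^v$ costs at most $Cr\|\phi\|_{L^\infty}$. This proves (2.4). ∎

## §3 Proof of Theorem B

Let $u_k$ and $u$ be as in Theorem B. By Rellich's theorem $u_k\to u$ in $L^n$, so $u$ takes values in $N$. Passing to a subsequence, we may assume that $|\nabla u_k|^n\,dx$ converges weakly to a finite Radon measure $\mu$ on $\Omega$. Put
$$X_k=|\nabla u_k|^{n-2}\nabla u_k,\qquad X=|\nabla u|^{n-2}\nabla u,\qquad r_k=\|u_k-u\|_{L^n}^{1/2}+\frac1k .$$
Then $X_k$ is bounded in $L^{n/(n-1)}$, and
$$r_k\to0,\qquad\|u_k-u\|_{L^n}\le r_k^2.\tag{3.1}$$
By Lemma 2.1, we have to show that
$$\Lambda(\phi):=\int_\Omega X\cdot D^u\phi\,dx$$
vanishes for every $\phi\in C_0^\infty(\Omega,\mathbf R^L)$. We begin by identifying the weak limit of $X_k$.

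**Lemma 3.1.** *$X_k\to X$ weakly in $L^{n/(n-1)}(\Omega)$.*

**Proof.** By (1.2) and (1.3),
$$\Big|\int_\Omega X_k\cdot\nabla\psi\,dx\Big|\le(C+\epsilon_k)\|\psi\|_{L^\infty}+\epsilon_k\|\nabla\psi\|_{L^n}$$
for $\psi\in C_0^\infty$. By mollification, the same holds for every bounded $\psi\in W^{1,n}$ with compact support in $\Omega$.

Let $\tau_k$ be the map with components $\tau_k^a=\max\{-r_k,\min\{r_k,u_k^a-u^a\}\}$. Then $\tau_k\to0$ uniformly and $\nabla\tau_k$ is bounded in $L^n$, so $\nabla\tau_k\to0$ weakly in $L^n$. Fix $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$. The choice $\psi=\eta\tau_k$ shows that $\int\eta X_k\cdot\nabla\tau_k\to0$, and weak convergence gives $\int\eta X\cdot\nabla\tau_k\to0$. Thus
$$\int_\Omega\eta\,(X_k-X)\cdot\nabla\tau_k\,dx\to0.\tag{3.2}$$

Let $G_k=\{|u_k-u|\ge r_k\}$. By (3.1), $|G_k|\le r_k^n\to0$. Outside $G_k$ we have $\nabla\tau_k=\nabla u_k-\nabla u$, so the standard monotonicity inequality for $\xi\mapsto|\xi|^{n-2}\xi$ gives
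$$(X_k-X)\cdot\nabla\tau_k\ge2^{2-n}|\nabla u_k-\nabla u|^n .$$
On $G_k$, each $\nabla\tau_k^a$ is either $\nabla u_k^a-\nabla u^a$ or $0$. Since $X_k^a\cdot\nabla u_k^a\ge0$ and $X^a\cdot\nabla u^a\ge0$, we have there
$$(X_k-X)\cdot\nabla\tau_k\ge-|X_k||\nabla u|-|X||\nabla u_k| .$$
The integral of the right side over $G_k$ tends to $0$, by Hölder's inequality and $\|\nabla u\|_{L^n(G_k)}\to0$. So (3.2) yields
$$\int_{\Omega\setminus G_k}\eta\,|\nabla u_k-\nabla u|^n\,dx\to0 .$$
Hence $\nabla u_k\to\nabla u$ in measure on compact subsets of $\Omega$, and likewise $X_k\to X$. As $X_k$ is bounded in $L^{n/(n-1)}$, the lemma follows. ∎

The main step is to bound $\Lambda$ in terms of the atoms of $\mu$.

**Lemma 3.2.** *Let $\delta>0$ and let $\phi\in C_0^\infty(\Omega,\mathbf R^L)$ have support $K$. If $\mu(\{x\})\le\delta^n$ for all $x\in K$, then*
$$|\Lambda(\phi)|\le C\delta\|\phi\|_{L^\infty},$$
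*where $C$ does not depend on $\phi$ or $\delta$.*

**Proof.** For large $k$, apply Proposition 2.2 with $v=u_k$ and $r=r_k$. Write $\bar u_k$, $\theta_k$, $R_k$ for the resulting $\bar v$, $\theta$, $R$, and set $\phi_k=R_k\phi$. Then $\phi_k\in C_0^\infty(\Omega,\mathbf R^L)$ and $|\phi_k|=|\phi|$.

We first note that $\limsup\theta_k\le\delta$. Otherwise, along a subsequence, there are $\delta'>\delta$ and points $x_k\to x$ in $K$ with $\|\nabla u_k\|_{L^n(B_{r_k}(x_k))}\ge\delta'$. Every small closed ball about $x$ then has $\mu$-measure at least $(\delta')^n$. So $\mu(\{x\})>\delta^n$, contrary to the hypothesis.

Next, by Young's inequality and (3.1),
$$\|\rho_{r_k}*(u_k-u)\|_{L^n(K)}\le r_k^2,\qquad\|\nabla\rho_{r_k}*(u_k-u)\|_{L^n(K)}\le Cr_k .$$
Since the mollifications $\rho_{r_k}*u$ converge to $u$ in $W^{1,n}_{\rm loc}$, it follows that $\bar u_k\to u$ and $\nabla\bar u_k\to\nabla u$ in $L^n(K)$. By (2.2), $D^{\bar u_k}\phi\to D^u\phi$ in $L^n$. The matrices $R_k$ are orthogonal and, by (2.3), tend to $I$ in measure on $K$. Hence $R_kD^{\bar u_k}\phi\to D^u\phi$ in $L^n$ as well. Now (2.4) gives
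$$\limsup_{k\to\infty}\|D^{u_k}\phi_k-D^u\phi\|_{L^n}\le C\delta\|\phi\|_{L^\infty}.\tag{3.3}$$

In particular $\nabla\phi_k$ is bounded in $L^n$, because $|\nabla\phi_k|\le|D^{u_k}\phi_k|+C|\nabla u_k||\phi|$. By Lemma 2.1 and (1.3),
$$\int_\Omega X_k\cdot D^{u_k}\phi_k\,dx=\langle\Phi_k,\phi_k\rangle\to0 .$$
Together with Lemma 3.1, this gives
$$\Lambda(\phi)=\lim_{k\to\infty}\int_\Omega X_k\cdot D^u\phi\,dx=\lim_{k\to\infty}\int_\Omega X_k\cdot\big(D^u\phi-D^{u_k}\phi_k\big)\,dx .$$
Hölder's inequality and (3.3) finish the proof. ∎

**Proof of Theorem B.** Fix $\phi\in C_0^\infty(\Omega,\mathbf R^L)$ and $\delta>0$. Since $\mu$ is finite, so is the set $\Sigma=\{x\in\Omega:\mu(\{x\})>\delta^n\}$. Choose $\chi\in C_0^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $\sigma>0$ so small that the balls $B_\sigma(a)$, $a\in\Sigma$, are disjoint, put
$$\chi_\sigma(x)=\sum_{a\in\Sigma}\chi\Big(\frac{x-a}{\sigma}\Big).$$
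The support of $(1-\chi_\sigma)\phi$ does not meet $\Sigma$, so Lemma 3.2 gives
$$|\Lambda((1-\chi_\sigma)\phi)|\le C\delta\|\phi\|_{L^\infty}.$$
By scaling, $\|\nabla\chi_\sigma\|_{L^n(\mathbf R^n)}$ does not depend on $\sigma$. Thus $D^u(\chi_\sigma\phi)$ is bounded in $L^n$, and it vanishes outside a set whose measure tends to $0$ with $\sigma$. Since $X\in L^{n/(n-1)}$, Hölder's inequality shows that $\Lambda(\chi_\sigma\phi)\to0$ as $\sigma\to0$.

Therefore $|\Lambda(\phi)|\le C\delta\|\phi\|_{L^\infty}$. Letting $\delta\to0$ gives $\Lambda(\phi)=0$. By Lemma 2.1, $u$ is an $n$-harmonic map. ∎
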